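\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Bad}{\operatorname{Bad}}
\newcommand{\norm}[1]{\|#1\|}

\title[Grids and density points]{Badly approximable grids and density points: a short proof of a theorem of Moshchevitin, Rao and Shapira}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a real $m\times n$ matrix and let $\Bad_A\subset\T^m$ be its set of badly approximable targets. Moshchevitin, Rao and Shapira showed that if $\gcd(m,n)=1$ and $A$ is not $k$-divergent for any $k\le m+n-2$, then every non-trivial algebraic measure gives $\Bad_A$ measure zero. They derived this from a theorem on orbit closures in the space of grids.

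We give a short proof of the latter theorem at full strength. It rests on Lebesgue's density theorem and Minkowski's convex body theorem, and uses neither limits of measures nor harmonic analysis. The argument also applies to targets on arbitrary lines and $C^1$ curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The purpose of this note}
The main theorem of Moshchevitin, Rao and Shapira \cite[Theorem 2.11]{MRS} finds a large subtorus coset in the orbit closure of almost every translate of a suitable lattice. We reprove it here, as Theorem~\ref{thm:main}, by means of three elementary lemmas. No result of \cite{MRS} is assumed; references to that paper follow the numbering of its arXiv version. We begin with the Diophantine problem that motivates the theorem.

\subsection{Badly approximable targets}
Fix $m,n\ge1$, put $d=m+n$, and fix norms $\norm{\cdot}$ on $\R^m$ and $\R^n$. Write $\langle\cdot\rangle$ for the distance to $\Z^m$. The set of \emph{badly approximable targets} of a real $m\times n$ matrix $A$ is
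\[
\Bad_A=\Big\{\eta\in\T^m:\ \liminf_{q\in\Z^n,\ \norm{q}\to\infty}\norm{q}^{n/m}\langle Aq-\eta\rangle>0\Big\}.
\]
It always has full Hausdorff dimension \cite{BHKV}. Its measure depends on the trajectory $h_tx_A$ in the space $X$ of unimodular lattices in $\R^d$, where
\[
h_t=\begin{pmatrix}e^{nt}I_m&0\\0&e^{-mt}I_n\end{pmatrix},\qquad
x_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix}\Z^d .
\]

\begin{defn}[\cite{MRS,LRSY}]
For $x\in X$, let $\partial(x)$ be the set of limits of sequences $h_{t_l}x$ with $t_l\to\infty$. An \emph{accumulation sequence} of length $k+1$ for $x$ is a tuple $(x_0,\dots,x_k)$ with $x_0=x$ and $x_{i+1}\in\partial(x_i)$ for $i<k$. The lattice $x$ is \emph{$k$-divergent} if its longest accumulation sequences have length $k+1$. The same word is applied to $A$ when $x=x_A$.
\end{defn}

By Dani \cite[Theorem 2.14]{Dani}, $A$ is non-singular in the Diophantine sense exactly when $\partial(x_A)\neq\varnothing$. For such $A$ the set $\Bad_A$ is Lebesgue null, by a theorem of Shapira \cite{Shapira} (see also \cite[Theorem 1.6]{MRS}). Kim and Neckrasov \cite{KN} have since determined the Lebesgue measure of $\Bad_A$ for every $A$. Beresnevich, Simmons and Velani \cite{BSV} showed that for non-singular $A$ it is also null on non-degenerate analytic manifolds.

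Flat submanifolds behave differently. A \emph{non-trivial algebraic measure} on a torus is a translate of the Haar probability measure of a subtorus of positive dimension. Such a measure can give $\Bad_A$ full mass even though $A$ is non-singular \cite[Theorem 1.7]{MRS}. The following theorem gives conditions that exclude this.

\begin{thm}\label{thm:bad}
Suppose that $\gcd(m,n)=1$ and that $x_A$ has an accumulation sequence of length $d$, that is, $A$ is not $k$-divergent for $0\le k\le d-2$.
\begin{enumerate}
\item If $\eta,\theta\in\R^m$ and $\theta\ne0$, then $\eta+s\theta\notin\Bad_A$ for almost every $s\in\R$.
\item Every non-trivial algebraic measure $\mu$ on $\T^m$ has $\mu(\Bad_A)=0$.
\end{enumerate}
\end{thm}

Part (2) is \cite[Theorem 1.14]{MRS}. For directions $\theta\in A\Z^n+\Z^m$, part (1) is \cite[Theorems 1.16 and 1.17]{MRS}.

\subsection{The two proofs compared}
The proof in \cite{MRS}, which is the only earlier one we know, transports an algebraic measure along the entire accumulation sequence. Fourier analysis shows that the successive weak* limits are algebraic, their dimensions are shown to increase, and a diagonal argument merges the limits into one. To return from measures to individual orbits, that proof uses mixing convergence and the Coset Lemma \cite[\S3.2 and Lemma 5.4]{MRS}.

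We pass to individual orbits at the first step instead of the last. At that stage only a \emph{line} has to be found in the limit set of a typical orbit, and the density theorem supplies one (Lemma~\ref{lem:line}). From then on we work inside a single closed invariant set, where Minkowski's theorem adds a dimension at each step (Lemma~\ref{lem:jump}). Weak* limits, characters, the diagonal argument, mixing convergence and the Coset Lemma all drop out.

We keep three ideas from \cite{MRS}: gaining one dimension per step, using coprimality through the eigenvalues on exterior powers \cite[Lemma 6.2]{MRS}, and reading off dense values from a coset \cite[Proposition 2.7]{MRS}. The last goes back to \cite{Shapira}. Lemma~\ref{lem:line} is a topological counterpart of the unipotent invariance of limit measures along expanding curves, as in Shah \cite{Shah} and Fr\k{a}czek, Shi and Ulcigrai \cite[\S6.2]{FSU}. Density points have been used in metric Diophantine approximation at least since Cassels \cite{Cassels50}; see \cite{BDGW,KW} for recent density and porosity arguments about badly approximable points. Obtaining a line from the multiples of short vectors is the classical step in the classification of closed subgroups of $\R^d$.

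\subsection{What is left open}
Our argument does not decide whether the length $d$ in Theorem~\ref{thm:bad} can be reduced when $m\ge2$. In particular, it does not answer \cite[Question 2.13]{MRS}, which asks whether non-singularity suffices for $m=2$, $n=1$.

\section{From targets to grids}
This section fixes notation, states the main theorem, and derives Theorem~\ref{thm:bad} from it.

\subsection{Lattices and grids}
Let $E^+=\R^m\times\{0\}$ and $E^-=\{0\}\times\R^n$. We write $u=u_++u_-$ with $u_\pm\in E^\pm$, so that $h_tu=e^{nt}u_++e^{-mt}u_-$. The Euclidean length of $u$ is $|u|$.

A \emph{grid} is a translate $y=x+u$ of a lattice $x\in X$, and we set $\pi(y)=x$. The grids form the manifold $Y=\operatorname{ASL}_d(\R)/\operatorname{ASL}_d(\Z)$, on which the maps $h_t$ and the translations act continuously. Convergence $y_l\to y$ means that $y_l=g_ly$ for affine maps $g_l$ tending to the identity; in $X$ the $g_l$ are linear. Three standard facts follow at once.
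\begin{enumerate}
\item[(G1)] If $y_l\to y$, then each point of $y$ is a limit of points $p_l\in y_l$.
\item[(G2)] If $\pi(y_l)\to x$, then a subsequence of $(y_l)$ converges to a grid in $\pi^{-1}(x)$.
\item[(G3)] If $(x_l)$ converges in $X$, then non-zero vectors $u_l\in x_l$ cannot tend to $0$.
\end{enumerate}
As for lattices, we put
\[
\partial(y)=\bigcap_{T\in\N}\overline{\{h_ty:t\ge T\}}\qquad(y\in Y).
\]
This is the set of limits of sequences $h_{t_l}y$ with $t_l\to\infty$. It is closed and invariant under every $h_t$.

\subsection{Subtori and covolumes}
The fiber $\pi^{-1}(x)$ is the torus $\R^d/x$. For $y\in\pi^{-1}(x)$ and a subspace $U\subset\R^d$, the symbol $y+U$ denotes the set of grids $\{y+u:u\in U\}$. The subspace $U$ is \emph{$x$-rational} if it is spanned by $x\cap U$. In that case $y+U$ is a coset of a subtorus of dimension $\dim U$. We use the following classical facts; see \cite{CasselsGN} for the last two.
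\begin{enumerate}
\item[(L1)] For any subspace $U$, the closure of $y+U$ is $y+W$ for some $x$-rational $W\supset U$. Indeed, closed connected subgroups of a torus are subtori.
\item[(L2)] If $U$ is $x$-rational and $x\cap U$ has covolume $c$ in $U$, then the orthogonal projection of $x$ to $U^\perp$ is a lattice of covolume $1/c$.
\item[(L3)] (Minkowski) A lattice of covolume $c$ in a Euclidean space of dimension $j\ge1$ has a non-zero vector of length at most $\sqrt{j}\,c^{1/j}$.
\end{enumerate}

\subsection{Dense values and the main theorem}
Consider the continuous, $h_t$-invariant function
\[
F(u)=\norm{u_+}^m\norm{u_-}^n .
\]

\begin{defn}
A grid $y$ is $DV_F$ if $\{F(p):p\in y\}$ is dense in $[0,\infty)$.
\end{defn}

\begin{lem}\label{lem:values}
Let $U$ be a subspace with $U+E^+=\R^d$ or $U+E^-=\R^d$, for instance any hyperplane. If $\partial(y)\supset z+U$ for some grid $z$, then $y$ is $DV_F$.
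\end{lem}

\begin{proof}
Pick a point $p\in z$ all of whose coordinates are positive. The affine subspace $p+U$ meets $E^+$ or $E^-$, so $F$ has a zero on it. For $0\ne u\in U$, each of $\norm{p_\pm+su_\pm}$ either is a positive constant or tends to infinity with $s$, and they are not both constant. Thus $F$ is unbounded on $p+U$, and $F(p+U)=[0,\infty)$ by connectedness.

Given $u\in U$, write $z+u=\lim h_{t_l}y$. By (G1) there are $p_l\in y$ with $h_{t_l}p_l\to p+u$. Then $F(p_l)=F(h_{t_l}p_l)\to F(p+u)$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $\gcd(m,n)=1$, let $(x_0,\dots,x_{d-1})$ be an accumulation sequence, and let $\mu$ be a non-trivial algebraic measure on $\R^d/x_0$. Then $\mu$-almost every grid $y$ has the following properties.
\begin{enumerate}
\item[(a)] The set $\partial(y)$, and hence $\overline{\{h_ty:t\ge0\}}$, contains a coset of a $(d-1)$-dimensional subtorus of $\R^d/x_{d-1}$.
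\item[(b)] The grid $y$ is $DV_F$.
\end{enumerate}
Moreover, if $y_0\in\pi^{-1}(x_0)$ and $v\in\R^d$ has $v_+\neq0$, then $y=y_0+sv$ has both properties for almost every $s\in\R$.
\end{thm}

\begin{rem}
The assertion about $\mu$ gives \cite[Theorem 2.11]{MRS}; the last sentence is an addition. Non-triviality of $\mu$ is implicit there, and it is necessary because $\Bad_A\neq\varnothing$. The formula defining $F$ in the arXiv version of \cite{MRS} has its two exponents interchanged. This is a misprint: the invariance under $h_t$ and the application to $\Bad_A$ in that paper both require the function above.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:bad} from Theorem~\ref{thm:main}]
The values of $F$ on the grid $x_A-(\eta,0)$ are
\[
\norm{Aq+p-\eta}^m\norm{q}^n,\qquad p\in\Z^m,\ q\in\Z^n .
\]
For $q$ in a finite set, the positive ones are bounded away from $0$. So if this grid is $DV_F$, then values tending to $0$ occur with $\norm{q}\to\infty$, and $\eta\notin\Bad_A$. Part (1) follows on taking $y_0=x_A-(\eta,0)$ and $v=-(\theta,0)$. In part (2), $\mu$ is invariant under translation by some line $\R\theta$, so Fubini's theorem and (1) give
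\[
\mu(\Bad_A)=\int\!\!\int_0^1\mathbf 1_{\Bad_A}(\eta+s\theta)\,ds\,d\mu(\eta)=0.\qedhere
\]
\end{proof}

\section{Density points and the line lemma}
A point $s$ is a \emph{density point} of a measurable set $S\subset\R$ if the proportion of $[s-\rho,s+\rho]$ occupied by $S$ tends to $1$ as $\rho\to0$. Lebesgue's theorem says that almost every point of $S$ is a density point of $S$.

\begin{lem}[The Line Lemma]\label{lem:line}
For every $v\in\R^d$ there is a Borel set $N\subset Y$ such that:
\begin{enumerate}
\item for every $y\in Y$, the set $\{s\in\R:y+sv\in N\}$ is Lebesgue null;
\item if $y\notin N$ and $z\in\partial(y)$, then $z+\R v_+\subset\partial(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $B$ in a fixed countable base of open sets of $Y$, and for $T\in\N$, consider the closed set
\[
S_{B,T}(y)=\{s\in\R:\ h_t(y+sv)\notin B\text{ for all }t\ge T\}.
\]
Let $N$ consist of those $y$ for which some $S_{B,T}(y)$ contains $0$ but does not have $0$ as a density point. This set is Borel, because density can be tested on the intervals $[-1/j,1/j]$, and the measure of $S_{B,T}(y)\cap[-1/j,1/j]$ is a Borel function of $y$ by Fubini's theorem. Since $S_{B,T}(y+sv)=S_{B,T}(y)-s$, Lebesgue's theorem gives (1).

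Let $y\notin N$, let $z=\lim h_{t_l}y$ with $t_l\to\infty$, and suppose that $z+rv_+\notin\partial(y)$ for some $r\in\R$. Then $0\in S:=S_{B,T}(y)$ for some $T$ and some $B\ni z+rv_+$, so $0$ is a density point of $S$. Hence, for each $\varepsilon>0$, the set $S$ meets the interval $e^{-nt_l}(r-\varepsilon,r+\varepsilon)$ for all large $l$. We can therefore choose $s_l=r_le^{-nt_l}\in S$ with $r_l\to r$. But then
\begin{equation}\label{eq:drift}
h_{t_l}(y+s_lv)=h_{t_l}y+r_lv_++r_le^{-dt_l}v_-\ \longrightarrow\ z+rv_+\in B,
\end{equation}
which for large $l$ contradicts $s_l\in S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
The Line Lemma places a line in $\partial(y)$ above $x_1$. The next lemma turns it into a plane above $x_2$, and so on until a hyperplane appears above $x_{d-1}$.

\subsection{Gaining a dimension}

\begin{lem}\label{lem:jump}
Suppose that $\gcd(m,n)=1$. Let $Z\subset Y$ be closed and invariant under every $h_t$, and let $x\in X$ and $x'\in\partial(x)$. If $Z\supset y+U$ with $\pi(y)=x$ and $0<k=\dim U<d$, then $Z\supset y'+U'$ for some $y'\in\pi^{-1}(x')$ and some subspace $U'$ of dimension $k+1$.
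\end{lem}

\begin{proof}
By (L1) we have $y+W\subset Z$ for an $x$-rational $W\supset U$. Choose $t_l\to\infty$ with $h_{t_l}x\to x'$, and put $\Lambda_l=h_{t_l}x$, $y_l=h_{t_l}y$ and $W_l=h_{t_l}W$. By (G2) and compactness of the Grassmannian, we may assume that $y_l\to y'\in\pi^{-1}(x')$ and $W_l\to W_\infty$. Since $y_l+W_l\subset Z$, also $y'+W_\infty\subset Z$. This suffices if $\dim W>k$, so assume that $\dim W=k$.

Let $c_l$ be the covolume of $\Lambda_l\cap W_l$ in $W_l$. We claim that $c_l\to\infty$. If $u_1,\dots,u_k$ is a basis of $x\cap W$, then
\[
c_l=|h_{t_l}u_1\wedge\dots\wedge h_{t_l}u_k|.
\]
In the standard orthonormal basis of $\bigwedge^k\R^d$, the map $h_t$ is diagonal, with entries $e^{(an-(k-a)m)t}=e^{(ad-km)t}$ for integers $a$. No exponent $ad-km$ vanishes, because $\gcd(d,m)=1$ and $0<k<d$. Hence $c_l\to0$ or $c_l\to\infty$. In the first case (L3) would give non-zero vectors of $\Lambda_l$ tending to $0$, contrary to (G3). This proves the claim.

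By (L2) and (L3), the projection of $\Lambda_l$ to $W_l^\perp$ now contains a vector $w_l\ne0$ with $w_l\to0$. We may assume that $w_l/|w_l|$ converges to a unit vector $w$, which is orthogonal to $W_\infty$. As $w_l\in\Lambda_l+W_l$, and translation by $\Lambda_l$ fixes $y_l$, we have
\[
y_l+jw_l+W_l=y_l+W_l\subset Z\qquad\text{for all }j\in\Z .
\]
Given $r\in\R$, take $j=\lfloor r/|w_l|\rfloor$ and let $l\to\infty$. Then $jw_l\to rw$, so $y'+rw+W_\infty\subset Z$. Thus $U'=W_\infty\oplus\R w$ is as required.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in\R^d$ have $v_+\ne0$, and let $N$ be given by Lemma~\ref{lem:line}. We show that every $y\in\pi^{-1}(x_0)\smallsetminus N$ satisfies (a) and (b).

Since $x_1\in\partial(x_0)$, (G2) gives a grid $z\in\partial(y)\cap\pi^{-1}(x_1)$. Then $z+\R v_+\subset\partial(y)$ by Lemma~\ref{lem:line}(2). Applying Lemma~\ref{lem:jump} $d-2$ times with $Z=\partial(y)$, we obtain $z'+U\subset\partial(y)$ with $\pi(z')=x_{d-1}$ and $\dim U=d-1$. By (L1), the closure of $z'+U$ is a coset of a $(d-1)$-dimensional subtorus or is the whole fiber. In both cases (a) holds. Lemma~\ref{lem:values} gives (b).

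The last sentence of the theorem now follows from Lemma~\ref{lem:line}(1). As for $\mu$, it is invariant under translation by $\R v$ for some non-zero $v\in x_0$. Here $v_+\neq0$: otherwise $h_tv\to0$, which (G3) forbids because $\partial(x_0)\ne\varnothing$. For the corresponding set $N$,
\[
\mu(N)=\int\!\!\int_0^1\mathbf 1_N(y+sv)\,ds\,d\mu(y)=0.\qedhere
\]
\end{proof}

\section{An extension of Theorem~\ref{thm:bad} to curves}
We close with a by-product. One of the problems in \cite[\S1.3]{MRS} concerns smooth measures on submanifolds. Our method applies to curves because \eqref{eq:drift} depends on the line only to first order.

\begin{thm}
Let $\varphi:I\to\R^m$ be a $C^1$ map on an open interval. Then $\varphi(s)\notin\Bad_A$ for almost every $s\in I$ in each of the following cases.
\begin{enumerate}
\item The hypotheses of Theorem~\ref{thm:bad} hold, and $\varphi'\neq0$ almost everywhere.
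\item The matrix $A$ is non-singular, and $\{s:\varphi'(s)\in V\}$ is null for every proper subspace $V\subset\R^m$.
\end{enumerate}
\end{thm}

For non-degenerate curves, case (2) is due to Beresnevich, Simmons and Velani \cite{BSV}.

\begin{proof}
Put $y_s=x_A-(\varphi(s),0)$ and $v_s=-(\varphi'(s),0)$. It suffices to show that $y_s$ is $DV_F$ for almost every $s$. Almost every $s$ is a density point of each of the sets $\{\sigma\in I:h_ty_\sigma\notin B\text{ for all }t\ge T\}$ that contain it. For such $s$, repeat the proof of Lemma~\ref{lem:line}(2), replacing \eqref{eq:drift} by
\[
h_{t_l}y_{s+s_l}=h_{t_l}y_s+rv_s+o(1),\qquad s_l=r_le^{-nt_l}.
\]
It shows that $\partial(y_s)$ is invariant under translation by $\R v_s$. In case (1) we finish as in the proof of Theorem~\ref{thm:main}.

In case (2), fix $x_1\in\partial(x_A)$. There are countably many $x_1$-rational subspaces, so for almost every $s$, each one that contains $v_s$ contains all of $E^+$. By (G2) and (L1), $\partial(y_s)$ then contains $z+E^+$ for some $z\in\pi^{-1}(x_1)$, and Lemma~\ref{lem:values} applies.
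\end{proof}

\end{document}
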